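\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}

\newcommand\inverse{^{-1}}
\DeclareMathOperator{\GL}{GL}

\numberwithin{equation}{section}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\subjclass[2020]{20G15, 14M15}

\title[Complete Reducibility and Borel's Fixed Point Theorem]
{Complete Reducibility and\\ Borel's Fixed Point Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bate, Martin and R\"ohrle states that a closed subgroup of a
reductive group $G$ is $G$-completely reducible exactly when it is strongly
reductive in $G$. We give a short proof, based on Borel's fixed point theorem
and the openness of the big cell. It is valid in every characteristic, and it
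also covers subgroup schemes and non-connected $G$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{s:intro}

Fix an algebraically closed field $k$ of any characteristic, a connected
reductive group $G$ over $k$, and a closed subgroup $H$ of $G$.
In the terminology of J.-P.\ Serre \cite{serre2}, $H$ is
\emph{$G$-completely reducible} ($G$-cr) if each parabolic subgroup of $G$
containing $H$ has a Levi subgroup containing $H$, and $H$ is
\emph{$G$-irreducible} ($G$-ir) if the only parabolic subgroup containing it is
$G$. Now take a maximal torus $S$ of the centralizer $C_G(H)$.
R.W.\ Richardson \cite[Def.\ 16.1]{rich} calls $H$
\emph{strongly reductive in $G$} if it is $C_G(S)$-irreducible.
For $G = \GL(V)$, Serre's condition says that every $H$-submodule of $V$ has a
complement, while Richardson's says that $V$ is a direct sum of simple
$H$-modules.

M.\ Bate, B.\ Martin and G.\ R\"ohrle proved that the two conditions are
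equivalent for every $G$, \cite[Thm.\ 3.1]{BMR}. Their theorem links complete
reducibility to geometric invariant theory, and it led them to an analogue of
Clifford's Theorem, \cite[Thm.\ 3.10]{BMR}. Our aim is to give a simpler proof
of the equivalence (Theorem \ref{mainthm}).

The difficulty lies in showing that a strongly reductive subgroup is $G$-cr.
We know of three earlier approaches. The proof in \cite{BMR} compares two
parabolic subgroups that are minimal among those containing $H$. It finds a
common Levi subgroup by means of \cite[Prop.\ 4.4]{BT} and a decomposition of
their intersection into four factors, and then adjusts this Levi subgroup by
factorizing a unipotent radical according to its roots.
The second approach, due to Serre, uses his theory of convex subcomplexes of
spherical buildings: one checks that the subcomplex fixed by $H$ contains a Levi
sphere of full dimension and applies \cite[Thm.\ 2]{serre1}; see
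\cite[\S 4]{BMR}, and also \cite[Prop.\ 3.2]{serre2}.
The third passes through orbits of tuples in $G^n$. Closedness of the orbit is
matched with strong reductivity by \cite[Thm.\ 16.4]{rich}, and with complete
reducibility by the Hilbert--Mumford Theorem and \cite[Thm.\ 3.3]{BMRT}.
The notes \cite{martin} give an account of the closed orbit criterion, and
\cite[Thm.\ 5.4]{BHMR} treats the passage between $G$ and $C_G(S)$ for general
affine $G$-varieties.

We work instead in the flag variety $G/P$, where $P$ is the given parabolic
subgroup containing $H$. Borel's fixed point theorem lets us degenerate $P$
under $S$ to a parabolic subgroup that contains $S$ as well as $H$. By strong
reductivity this limit contains all of $C_G(S)$, so it has an opposite that
contains $C_G(S)$. Opposition is an open condition, so the same subgroup is
opposite to $P$, and its intersection with $P$ is the Levi subgroup we want.
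The argument needs only the textbook facts listed in Section \ref{s:prelim}.
It involves no minimal parabolic subgroups, no calculation with roots, no
buildings and no invariant theory.

Several ingredients have appeared before. Our proof of the easy implication is
that of \cite{BMR}, written with cocharacters, and the proof of the hard
implication in \cite{BMR} also ends by placing $H$ in two opposite parabolic
subgroups. The big cell is used to produce an open neighbourhood of a limit
point in the proof of \cite[Thm.\ 3.3]{BMRT}, a result about affine
$G$-varieties that goes back in a special case to H.\ Kraft and J.\ Kuttler.
Degeneration to the fixed points of a torus is the idea behind the
Bia{\l}ynicki-Birula decomposition \cite{BB}. The contribution of this note is
to apply these ideas to the fixed points of $H$ in $G/P$; we are not aware of an
earlier proof along these lines.

\smallskip

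Section \ref{s:prelim} fixes notation and states the standard results that we
quote. The theorem is proved in Section \ref{s:cr}, where we also deal with
subgroup schemes. In Section \ref{s:noncon} we check that the same proof applies
when $G$ is not connected.

\section{Preliminaries}
\label{s:prelim}

\subsection{Notation}
\label{sub:not}

Until Section \ref{s:noncon}, reductive groups are connected. For a linear
algebraic group $K$, let $K^0$ be its identity component and $Y(K)$ its set of
cocharacters $\lambda : k^* \to K$. The group $K$ acts on $Y(K)$ by
$(g\cdot\lambda)(t) = g\lambda(t)g\inverse$, and $-\lambda$ is the cocharacter
$t \mapsto \lambda(t)\inverse$. Put
\[
P_\lambda(K) := \{ g \in K \mid \lim_{t\to 0} \lambda(t) g \lambda(t)\inverse
\textrm{ exists}\},
\qquad
L_\lambda(K) := C_K(\lambda(k^*)),
\]
where existence of the limit means that the morphism
$t \mapsto \lambda(t) g \lambda(t)\inverse$ extends from $k^*$ to $k$.
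We abbreviate $P_\lambda(G)$ and $L_\lambda(G)$ to $P_\lambda$ and $L_\lambda$.
The definitions give $gP_\lambda g\inverse = P_{g\cdot\lambda}$ and
$gL_\lambda g\inverse = L_{g\cdot\lambda}$ for $g \in G$. In particular,
conjugating $\lambda$ by an element of $P_\lambda$ does not change $P_\lambda$.
If $K$ is a closed subgroup of $G$ and $\lambda \in Y(K)$, then
$P_\lambda(K) = P_\lambda \cap K$ and $L_\lambda(K) = L_\lambda \cap K$.

\subsection{Tori and parabolic subgroups}
\label{sub:standard}

We use two theorems of Borel, \cite[Thm.\ 10.4, Cor.\ 11.3]{borel}.
The first is the \emph{fixed point theorem}: a connected solvable group acting
on a non-empty complete variety fixes a point. The second is the
\emph{conjugacy of maximal tori} in a linear algebraic group $K$. It implies
that any $\lambda \in Y(K)$ can be conjugated by an element of $K$ into any
given maximal torus of $K$.

The remaining facts that we need are as follows.

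\begin{lem}
\label{lem:standard}
Let $\lambda \in Y(G)$ and let $S$ be a torus of $G$.
\begin{itemize}
\item[(i)] The parabolic subgroups of $G$ are the groups $P_\mu$ with
$\mu \in Y(G)$. The Levi subgroups of a parabolic subgroup $P$ are the groups
$L_\mu$ with $P_\mu = P$.
\item[(ii)] The variety $G/P_\lambda$ is complete.
\item[(iii)] If $P_\lambda = G$, then $L_\lambda = G$.
\item[(iv)] We have $P_\lambda \cap P_{-\lambda} = L_\lambda$, and the big cell
$P_{-\lambda}P_\lambda$ is open in $G$.
\item[(v)] The centralizer $C_G(S)$ is reductive.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is \cite[Prop.\ 8.4.5]{springer} together with the conjugacy of the
Levi subgroups of $P$; see also \cite[2.1--2.3]{rich}. It implies (ii), and also
(iii), as the unipotent radical of $G$ is trivial.
If $g \in P_\lambda \cap P_{-\lambda}$, then
$t \mapsto \lambda(t) g \lambda(t)\inverse$ extends to a morphism from
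$\mathbb P^1$ to the affine variety $G$. This morphism is constant, so
$g \in L_\lambda$; the opposite inclusion is clear. For the openness of the big
cell see \cite[Prop.\ 14.21]{borel} or \cite[Prop.\ 2.1.8(3)]{CGP}.
Part (v) is \cite[Cor.\ 7.6.4]{springer}.
\end{proof}

\section{$G$-Complete Reducibility}
\label{s:cr}

\subsection{The equivalence with strong reductivity}
\label{sub:main}

Here is the theorem of Bate, Martin and R\"ohrle.

\begin{thm}
\label{mainthm}
For a closed subgroup $H$ of the reductive group $G$, complete reducibility in
$G$ and strong reductivity in $G$ are equivalent. That is, if $S$ is a maximal
torus of $C_G(H)$ and $L = C_G(S)$, then $H$ is $G$-cr if and only if it is
$L$-ir.
\end{thm}

\begin{proof}
Note that $L$ is reductive and contains both $H$ and $S$.

Assume that $H$ is $G$-cr, and let $\lambda \in Y(L)$ with
$H \subseteq P_\lambda(L)$. Then $P := P_\lambda$ contains $H$ and $S$, so $S$ is
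a maximal torus of $C_P(H) = P \cap C_G(H)$. By hypothesis $P = P_\mu$ for some
$\mu$ with $H \subseteq L_\mu$, that is, with $\mu \in Y(C_P(H))$. After
conjugating $\mu$ in $C_P(H)$, we have $\mu \in Y(S)$. Then
$L \subseteq L_\mu \subseteq P$, so $P_\lambda(L) = L$. Hence $H$ is $L$-ir.

Conversely, assume that $H$ is $L$-ir, and let $P$ be a parabolic subgroup
containing $H$. Let $x$ be the base point of the complete variety $G/P$. By the
fixed point theorem, $S$ fixes a point $y$ in the closure of $S\cdot x$.
Since $H$ fixes $x$ and commutes with $S$, it fixes $S \cdot x$ pointwise, and so
it fixes $y$. Thus the stabilizer of $y$ is a parabolic subgroup $P_\lambda$
containing $H$ and $S$. Conjugating $\lambda$ into a maximal torus of $P_\lambda$
that contains $S$, we may take $\lambda \in Y(L)$. Now
$H \subseteq P_\lambda(L)$, so $P_\lambda(L) = L$. By
Lemma \ref{lem:standard}(iii), applied to $L$, we get
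$L \subseteq L_\lambda \subseteq P_{-\lambda}$.

By Lemma \ref{lem:standard}(iv), the orbit $P_{-\lambda}\cdot y$ is an open
neighbourhood of $y$ in $G/P$, so it meets $S\cdot x$. As
$S \subseteq P_{-\lambda}$, it contains $x$. Write $x = g\cdot y$ with
$g \in P_{-\lambda}$. Then $P = gP_\lambda g\inverse$ and
\[
H \subseteq P \cap P_{-\lambda}
= g(P_\lambda \cap P_{-\lambda})g\inverse
= gL_\lambda g\inverse,
\]
which is a Levi subgroup of $P$. Hence $H$ is $G$-cr.
\end{proof}

\begin{exmp}
\label{ex:gl}
Let $G = \GL(V)$, where $V = V_1 \oplus \cdots \oplus V_r$ is a direct sum of
simple $H$-modules, and let $S$ be the torus of elements acting by a scalar on
each $V_i$. The second half of the proof finds a complement to a submodule $W$ as
follows. In the Grassmannian, the closure of $S\cdot W$ contains a subspace $W_0$
that is stable under both $S$ and $H$. So $W_0$ is the sum of some of the $V_i$.
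The sum $W'$ of the others is a complement to $W_0$, hence by openness to $sW$
for some $s \in S$, and hence to $W$, because $sW' = W'$.
\end{exmp}

\begin{rem}
\label{rem:schemes}
Serre pointed out that the theorem is also true for a closed subgroup scheme $H$
of $G$, \cite[Rem.\ 3.4]{BMR}. Here inclusions are scheme-theoretic, and $S$ is a
maximal torus of the reduced centralizer of $H$. Our proof covers this case.
The scheme-theoretic versions of $P_\lambda$, $L_\lambda$ and $C_G(S)$ are
smooth, \cite[\S 2.1, Prop.\ A.8.10]{CGP}, and the identities
$P_\lambda \cap L = P_\lambda(L)$ and $P_\lambda \cap P_{-\lambda} = L_\lambda$
hold on points with values in any $k$-algebra, for the same reasons as before.
It remains to see that the points of $G/P$ whose stabilizer contains $H$ form a
closed set. For each $f$ in the ideal of $P$, write the function
$(g,h) \mapsto f(g\inverse hg)$ as $\sum_i a_i \otimes b_i \in k[G]\otimes k[H]$
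with the $b_i$ linearly independent. Then $H \subseteq gPg\inverse$ if and only
if all the functions $a_i$ obtained in this way vanish at $g$, which is a closed
condition.
\end{rem}

\subsection{Subgroups of Levi subgroups}
\label{sub:levi}

The following result of Serre \cite[Prop.\ 3.2]{serre2} was not used above, and
we recover it from the theorem by the argument of \cite[\S 6.3]{BMR}.

\begin{cor}
\label{cor:levi}
Let $M$ be a Levi subgroup of a parabolic subgroup of $G$. A closed subgroup $H$
of $M$ is $G$-cr if and only if it is $M$-cr. In particular, every $M$-ir
subgroup is $G$-cr.
\end{cor}

\begin{proof}
Write $M = L_\lambda$ and choose a maximal torus $S$ of $C_G(H)$ containing
$\lambda(k^*)$. Then $S \subseteq C_G(S) \subseteq M$, so $S$ is a maximal torus
of $C_M(H)$ and $C_M(S) = C_G(S)$. Apply Theorem \ref{mainthm} to $G$ and to $M$.
\end{proof}

\section{The Non-Connected Case}
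\label{s:noncon}

From now on we ask only that $G^0$ be reductive. As in \cite[\S 6]{BMR}, the
\emph{R-parabolic subgroups} of $G$ are the groups $P_\mu$ with $\mu \in Y(G)$,
and the \emph{R-Levi subgroups} of an R-parabolic subgroup $P$ are the groups
$L_\mu$ with $P_\mu = P$. Complete reducibility, irreducibility and strong
reductivity are defined using these subgroups. So Lemma \ref{lem:standard}(i) is
now a definition. The proof of the theorem in \cite{BMR} for such $G$ requires a
structure theory of R-parabolic subgroups and their intersections,
\cite[\S 6.1]{BMR}. We need only the following.

\begin{lem}
\label{lem:noncon}
Parts (ii)--(iv) of Lemma \ref{lem:standard} hold for $G$, and $C_G(S)^0$ is
reductive for every torus $S$ of $G$.
\end{lem}

\begin{proof}
(ii). The variety $G/P_\lambda(G^0)$ is a finite disjoint union of copies of the
complete variety $G^0/P_\lambda(G^0)$, and it maps onto $G/P_\lambda$.

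(iii). If $P_\lambda = G$, then $\lambda(k^*)$ is central in $G^0$, by the
connected case. So for $g \in G$ the map
$t \mapsto \lambda(t) g \lambda(t)\inverse g\inverse$ is a cocharacter of the
connected centre of $G^0$, which is a torus. It has a limit at $0$, so it is
trivial. Thus $g \in L_\lambda$.

(iv). The proof that $P_\lambda \cap P_{-\lambda} = L_\lambda$ did not use
connectedness. The set $\Omega := P_{-\lambda}(G^0)P_\lambda(G^0)$ is open in
$G$, and $P_{-\lambda}P_\lambda$ is the union of the open sets $a\Omega b$ with
$a \in P_{-\lambda}$ and $b \in P_\lambda$.

Finally, $C_G(S)^0 = C_{G^0}(S)$ is reductive by Lemma \ref{lem:standard}(v).
\end{proof}

\begin{thm}
\label{thm:noncon}
Suppose that $G^0$ is reductive. Then a closed subgroup of $G$ is $G$-completely
reducible if and only if it is strongly reductive in $G$.
\end{thm}

\begin{proof}
The proof of Theorem \ref{mainthm} uses only the identities of
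Subsection \ref{sub:not}, the two theorems of Borel, and
Lemma \ref{lem:standard} for $G$ and $L$. The identities and the two theorems do
not require $G$ to be connected, and Lemma \ref{lem:noncon} replaces
Lemma \ref{lem:standard}. The proof therefore applies word for word, with
R-parabolic and R-Levi subgroups in place of parabolic and Levi subgroups.
\end{proof}

\end{document}
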